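\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\uG}{\underline G}
\newcommand{\oG}{\overline G}
\newcommand{\oF}{\overline F}
\newcommand{\uS}{\underline S}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newenvironment{pf}[1]{\par\noindent{\it Proof of #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\ }
\title{Homogenization of oscillating Neumann and oblique\\ boundary conditions in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We homogenize fully nonlinear uniformly elliptic equations with an oscillating nonlinear oblique condition on the possibly oscillating boundary of a general bounded domain. Neither convexity nor rotation invariance is assumed. The solutions converge if the set of boundary points with rational normal is countable. When the leading part of the boundary operator does not oscillate, it suffices that this set be null for every doubling measure. This condition is also necessary for the effective problems to be well posed. Zero surface measure is not enough.

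\medskip
\noindent{\bf R\'esum\'e.} Nous homog\'en\'eisons des conditions obliques non lin\'eaires oscillantes dans des domaines g\'en\'eraux. Pour les conditions de type Neumann, les probl\`emes effectifs sont tous bien pos\'es si et seulement si les points \`a normale rationnelle sont n\'egligeables pour toute mesure doublante.

\section{Introduction}

We study the limit as $\e\downarrow0$ of the solutions of
\begin{align}
F(x,x/\e,Du_\e,D^2u_\e)&=0\quad\text{in }\Omega_\e=\{\omega_\e(x)+\e\psi(x,x/\e)<0\},\tag{1.1}\\
G_\e(x,u_\e,Du_\e)&=0\quad\text{on }\p\Omega_\e.\tag{1.2}
\end{align}
The limit domain $\Omega=\{\omega<0\}\subset\R^n$, $n\ge2$, is bounded. Here $\omega\in C^3(\R^n)$ equals $1$ outside a ball and $|D\omega|=1$ on $\{\omega=0\}$, so $\nu=D\omega$ is the outward unit normal. In the \emph{basic case}, $\omega_\e=\omega$ and $G_\e(x,r,p)=G(x,x/\e,r,p)$. More generally, we admit any $\omega_\e\in C^3$ tending to $\omega$ in $C^1(\R^n)$, and any continuous $G_\e$ with
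\[
|G_\e(x,r,p)-G(x,x/\e,r,p)|\le o(1)(1+|r|+|p|)\quad\text{on }\p\Omega_\e.
\]

The functions $F(x,y,p,X)$, $G(x,y,r,p)$ and $\psi(x,y)$ are invariant under translations of $y$ by $\mathcal Z=\Z^m\times\R^{n-m}$, for some $1\le m\le n$. Plain periodicity is the case $m=n$. Put
\[
M_L^+(X)=\sup\{\tr(AX):L^{-1}I\le A\le LI\},\qquad {\bf n}(x,y)=D\omega(x)+D_y\psi(x,y).
\]
We assume, for some $L\ge1$, that $\|\psi\|_{C^3}\le L$ and that, with $l=|x-x'|+|y-y'|$,
\begin{gather}
F(x,y,p,X)-F(x,y,q,Y)\ge-M_L^+(X-Y)-L|p-q|,\tag{1.3}\\
|F(x,y,p,X)-F(x',y',p,X)|\le Ll(1+|p|+|X|),\tag{1.4}\\
|G(x,y,r,p)-G(x',y',r',p')|\le Ll(1+|r|+|p|)+L|r-r'|+L|p-p'|,\tag{1.5}\\
G(x,y,r+s,p+t\,{\bf n}(x,y))\ge G(x,y,r,p)+(s+t)/L\quad(s,t\ge0,\ x\text{ near }\p\Omega).\tag{1.6}
\end{gather}
We also assume that there are $F_\infty(x,y,p,X)$ and $G_\infty(x,y,p)$, positively homogeneous of degree one in $(p,X)$ and in $p$, with
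\begin{equation}
|F-F_\infty|\le L,\qquad|G-G_\infty|\le L(1+|r|).\tag{1.7}
\end{equation}
These conditions hold for uniformly elliptic Bellman and Isaacs operators with Lipschitz coefficients. With a zero order term added, they hold for linear oblique conditions, capillarity conditions, and the normal derivative on an oscillating boundary.

The effective problem is
\begin{equation}
\oF(x,Du,D^2u)=0\ \text{ in }\Omega,\qquad\uG(x,u,Du)\le0\le\oG(x,u,Du)\ \text{ on }\p\Omega.\tag{1.8}
\end{equation}
Here $\oF$ is the usual homogenized operator. The numbers $-\uG$ and $-\oG$, defined in \S3, are the largest and the smallest long time averaged reflection force, in the sense of Arisawa \cite{A}, in the half spaces with normal $\nu(x)$. They coincide outside the \emph{resonant set}
\[
\cR=\{x\in\p\Omega:\ \nu(x)\text{ is parallel to a vector of }\Z^m\times\{0\}\}.
\]
For $m=n$ this set is dense in every strictly convex part of $\p\Omega$, and $\uG$, $\oG$ are in general discontinuous there. The difficulty is therefore uniqueness for (1.8).

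A finite Borel measure $\mu$ on $\p\Omega$ is \emph{doubling} if $0<\mu(B_{2\rho}(x))\le C\mu(B_\rho(x))$ for all $x\in\p\Omega$ and $\rho>0$. A Borel set is \emph{thin} if it is null for every doubling measure.

\begin{stmt}{Theorem 1.1.} Assume (1.3)--(1.7) and one of the following:

(a) $\cR$ is at most countable;

(b) $\cR$ is thin and $G_\infty$ does not depend on $y$.

\noindent Then (1.8) has exactly one continuous viscosity solution $u$. If $u_\e$ are continuous viscosity solutions of (1.1)--(1.2), then $\sup_{\overline\Omega_\e}|u_\e-u|\to0$, where $u$ is extended continuously to $\R^n$.
\end{stmt}

\noindent{\bf Example 1.1.} Condition (a) holds for every strictly convex domain. It also holds for almost every rotation of an arbitrary domain: by Sard's theorem, all resonant directions are then regular values of $\nu$. If $\p\Omega$ is real analytic, $\cR$ lies in countably many submanifolds of $\p\Omega$ of positive codimension. These have no density points for a doubling measure, so $\cR$ is thin.

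\medskip
The condition in (b) cannot be weakened. The counterexamples are of the form
\begin{equation}
-M_\Lambda^+(D^2u_\e)=0\ \text{ in }\Omega_\e,\qquad\p_\nu u_\e+u_\e=g(k\cdot x/\e)\ \text{ on }\p\Omega_\e,\tag{1.9}
\end{equation}
where $\psi=0$, $\p_\nu$ is the normal derivative of $\Omega_\e$, $k\in\Z^n\setminus\{0\}$, and $g$ is smooth and $1$-periodic.

\begin{stmt}{Theorem 1.2.} Let $m=n$ and let $\p\Omega$ be $C^\infty$. Consider all data satisfying (1.3)--(1.7) with $G_\infty$ independent of $y$. The following are equivalent.

(i) $\cR$ is thin.

(ii) For all such data, (1.8) has only one solution.

(iii) For all such data and all admissible $\omega_\e$, $G_\e$, the solutions $u_\e$ converge.

\noindent If (i) fails, then (ii) and (iii) fail for a problem of the form (1.9).
\end{stmt}

The linear divergence form theory \cite{BLP} suggests that zero surface measure of $\cR$ should suffice. This is false, even for a fixed domain.

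\begin{stmt}{Theorem 1.3.} For each $n\ge2$ there are a $C^\infty$ domain $\Omega$ whose resonant set has zero surface measure, a problem (1.9) with $\Omega_\e=\Omega$, and a constant $\bar g$ with the following properties. The effective condition is $\p_\nu u+u=\bar g$ at almost every boundary point, and $u\equiv\bar g$ solves (1.8). Yet $\inf_\e\max u_\e>\bar g$. For $n=2$, the Hausdorff dimension of $\cR$ can be made arbitrarily small.
\end{stmt}

One question is left open. When $G_\infty$ depends on $y$, countability of $\cR$ is sufficient and thinness is necessary, and we do not know the exact condition.

\medskip
Arisawa \cite{A} introduced the ergodic number on the boundary. She used it to homogenize a Robin condition on an oscillating graph in the plane, for Bellman operators with a special drift. Theorem 1.1 removes the restrictions on the dimension, the drift and the convexity; see Remark 5.1. The ergodic problem was developed in \cite{BD}, and in \cite{BDLS} for periodic half spaces. Irrational half spaces were treated in \cite{CKL,GS}.

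The closest results are three. Choi and Kim \cite{CK1} homogenize $\p_\nu u=g(x/\e)$ in general domains when $\oF$ is rotation invariant. In \cite{CK2} they treat oblique conditions in strips, with $F$ convex if $G$ is nonlinear, and they leave general domains open. Feldman \cite{F} removes rotation invariance for the \emph{Dirichlet} problem, when $\cR$ has small Hausdorff dimension. Feldman and Kim \cite{FK} show that the effective Dirichlet datum is generically discontinuous for $n\ge3$, and leave the Neumann counterpart of \cite{F} for future work.

Several of our tools have predecessors. The test function of Lemma 2.4 is a variant of that of Barles \cite{B}, and the unperturbed form of that lemma is in \cite{BD}. Rational approximation of the normal is used in \cite{CKL,FK}, and singular barriers in \cite{F}. Removing an isolated point by Harnack's inequality recalls the linear argument in \cite{CEF}. Lemmas 5.1 and 6.1 are boundary analogues of the doubling property of adjoint solutions \cite{Ba} and of the Beurling--Ahlfors extension \cite{BA}.

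\medskip\noindent The remaining sections are these.\\
\S2. Estimates for oblique problems.\\
\S3. The long time averaged reflection force in half spaces of any direction.\\
\S4. Passage to the limit.\\
\S5. Uniqueness for the effective problem.\\
\S6. Necessity of the condition on the resonant set.

\medskip
All inequalities are meant in the viscosity sense \cite{CIL}. A boundary inequality must hold whenever a test function touches at a boundary point, relative to the closed domain. For continuous boundary operators this is equivalent to the relaxed definition of \cite{CIL}, which is stable under limits. Indeed, if $t$ is a defining function, positive inside, then adding $\eta t-Kt^2$ to a test function from above makes the interior inequality fail for large $K$, and we can let $\eta\to0$.

We write $x=(x',x_n)$ and $Q_\rho=\{|x|\le\rho,\ x_n\ge0\}$. The H\"older seminorm is $[\,\cdot\,]_\theta$. Constants $c,C$ never depend on $\e,\lambda,\delta$ or $q$.

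\section{Estimates for oblique problems}

For a domain with outward unit normal $N$, put
\[
P_L(\phi)=-M_L^+(D^2\phi)-L|D\phi|,\qquad b_L(\xi)=\min\{e\cdot\xi:\ |e|\le L,\ e\cdot N\ge1/L\}.
\]
Both are positively homogeneous and superadditive. We usually omit the index. A boundary operator is \emph{$L$-oblique} if $G(p)-G(q)\ge b_L(p-q)$. Up to the value of $L$, this means that $G$ is Lipschitz and uniformly increasing in the direction $N$.

We write $w\in\uS(a,f)$ if $w$ is upper semicontinuous, $P(w)\le a$ in the domain and $b(Dw)\le f$ on the boundary. We write $w\in S(a)$ if $\pm w\in\uS(a,a)$. A $C^3$ change of variables preserves these classes and the structure conditions, with a larger $L$. We freely use charts in which the domain is $\{x_n>0\}$.

We quote three results.

\begin{stmt}{Lemma A (\cite{CC,T}).} If $w\in S(a)$ in $B_2$, then $[w]_{\alpha;B_1}\le C(\osc w+a)$ for some $\alpha=\alpha(n,L)>0$. If also $w\ge0$, then $\sup_{B_1}w\le C(\inf_{B_1}w+a)$.
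\end{stmt}

\begin{stmt}{Lemma B (\cite{B}; see \cite[\S2]{BD}).} Let $D$ be a bounded $C^3$ open set. Let $F(x,p,X)$ satisfy (1.3), (1.4), and let $G(x,r,p)$ satisfy (1.5), (1.6) with the normal of $D$. For $\eta>0$, the problem $\eta u+F=0$ in $D$, $G=0$ on $\p D$, has a continuous viscosity solution.
\end{stmt}

\begin{stmt}{Lemma C (\cite[Theorem 3.2]{CIL}).} Let $u$ and $-v$ be upper semicontinuous. At an interior local maximum of $u(x)-v(y)-\frac\Lambda2|x-y|^2$, there are elements of $\bar J^{2,+}u(x)$ and $\bar J^{2,-}v(y)$ with gradient $\Lambda(x-y)$ whose matrices $X,Y$ satisfy $|X|,|Y|\le3\Lambda$ and $X\xi\cdot\xi-Y\eta\cdot\eta\le3\Lambda|\xi-\eta|^2$ for all $\xi,\eta$.
\end{stmt}

In particular $X\le Y$. Taking $\xi,\eta$ parallel, as in \cite{IL}, gives $s(|X|+|Y|)\le\tr(Y-X)+6\Lambda s^2$ for all $s>0$. Hence (1.3) and (1.4) imply, for $\delta\ge0$,
\begin{equation}
F(y,q,Y)-F(x,q,X)+\delta(|X|+|Y|)\le C\Lambda(|x-y|+\delta)^2+L|x-y|(1+|q|).\tag{2.1}
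\end{equation}

For $x\in\p\Omega$ and $s\in\R$, define the \emph{cell domain}
\[
D_{x,s}=\{t>0\},\qquad t(y)=s-\nu(x)\cdot y-\psi(x,y).
\]
By (1.5) and (1.6), $|Dt|=|{\bf n}|\ge L^{-2}$. So for a large constant $K$,
\begin{equation}
P(-e^{Kt})\ge e^{Kt},\qquad b(-De^{Kt})\ge e^{Kt}.\tag{2.2}
\end{equation}
The second inequality remains true if the normal is slightly perturbed.

\begin{stmt}{Lemma 2.1.} There is $\alpha\in(0,1)$ such that every $w\in S(a)$ in $\overline D\cap B_\rho(x_0)$ satisfies
\[
\osc_{\overline D\cap B_\sigma(x_0)}w\le C(\sigma/\rho)^\alpha\Big(\osc_{\overline D\cap B_\rho(x_0)}w+a\rho\Big)
\]
in each of the following cases, where $\rho_0>0$ is small:

(i) $\p D$ is $C^3$ and $\sigma\le\rho\le\rho_0$;

(ii) $D=\Omega_\e$, $\e$ is small and $\e\le\sigma\le\rho\le\rho_0$;

(iii) $D=D_{x,s}$, $1\le\sigma\le\rho$, and $M^+(\pm D^2w)\ge0$ in $D$.
\end{stmt}

\begin{pf}{Lemma 2.1}
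\step1 Rescale a ball centered on $\p D$ to $B_2$. Given a small $h>0$, we may assume that $\p D\cap B_2\subset\{|x_n|<h\}$, with $D$ above. In case (i) we flatten the boundary. In the other cases it suffices that the radius be a large multiple of the period. On $Z=\overline D\cap\{|x'|\le1,\ x_n\le2h\}$ put
\[
V=\ell+\ell^2/h-21h|x'|^2,\qquad\ell=x_n+2h.
\]
Then $V\le20h$, $V\le-h$ for $|x'|=1$, and $V\ge h$ for $|x'|\le1/5$. Also $3\le\p_nV\le9$, $|D'V|\le42h$, and $P(-V)\ge1$. We claim that if $w\ge0$, and $w\ge w_0$ on the top of $Z$, then
\begin{equation}
w\ge w_0/20-Ca\quad\text{in }Z\cap\{|x'|\le1/5\}.\tag{2.3}
\end{equation}
Let $\mu=w_0/(20h)$. If $w\ge\mu V$ in $Z$, we are done. Otherwise $\mu V-w$ has a positive maximum at a point $x_1$ which is not on the top or the side, and it suffices to show $\mu\le Ca$. This is clear if $x_1\in D$. It is also clear in case (i), where $b(-DV)\ge1/L$.

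\step2 Let $x_1\in\p D$ in case (ii) or (iii). Let $\e'$ be the rescaled period, and put $W(y)=(w(x_1)-w(x_1+\e'y))/\e'$. The domain of $W$ is a translated cell domain $\{t>0\}$ with $\nu=-e_n$ and $t(0)=0$, or is locally $C^1$-close to one. Fix a large $R$, then take $h$ small, and then $\e'$ small. Maximality at $x_1$ gives
\[
W\le\mu'(1-y_n)\le\mu'(2L+1-t)\quad\text{in }B_R,\qquad\mu'=\mu\,\p_nV(x_1)\ge3\mu.
\]
Let $T=2L+3$. On $\{t\le T\}\cap\overline B_R$, the function
\[
W+\mu'\big(e^{K(t-T)}-(2L+4)|y|^2/R^2\big)
\]
is positive at $0$, and negative where $t=T$ or $|y|=R$. At its maximum point, (2.2) gives $\mu'\le Ca$, since $R$ is large. This proves (2.3).

\step3 One of $w-\inf w$ and $\sup w-w$ is at least $\frac12\osc w$ at $2he_n$. By Lemma A and (2.3), $\osc_{B_h}w\le(1-c)\osc_{B_2}w+Ca$. We iterate this, and use Lemma A for balls away from $\p D$.
\end{pf}

\begin{stmt}{Lemma 2.2.} If $\rho\le1$, $w\ge0$ and $w\in S(a)$ in $Q_{2\rho}\setminus Q_{\rho/2}$, then $\sup w\le C(\inf w+a\rho)$ on the half sphere $\{|x|=\rho,\ x_n\ge0\}$.
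\end{stmt}

\begin{pf}{Lemma 2.2}
Let $\rho=1$. Lemma A and (2.3) give $w\ge cw(e_n)-Ca$ on the half sphere. On $Z=Q_{3/2}\cap\{|x|\ge3/4\}$, a chain of balls gives $w(x)\le Cx_n^{-N}(w(e_n)+a)$ for some $N$. Let $d(x)$ be the distance to the two spheres bounding $Z$, and let $x_0$ maximize $d^Nw$. Then $w\le2^Nw(x_0)$ within distance $d(x_0)/2$ of $x_0$. By Lemma 2.1, $w(x_0+\tau d(x_0)e_n)\ge w(x_0)/2-Ca$ for a small fixed $\tau$. Hence $d(x_0)^Nw(x_0)\le C(w(e_n)+a)$.
\end{pf}

\begin{stmt}{Lemma 2.3.} There are $\eta,\gamma\in(0,1)$ such that $\Phi(x)=(x_n+\eta|x|)^{1-\gamma}$ satisfies, for $x_n\ge0$ and $x\ne0$,
\[
-M^+(-D^2\Phi)\ge c|x|^{-1-\gamma},\qquad b(-D\Phi)\ge c|x|^{-\gamma},\qquad\p_n\Phi\ge c|x|^{-\gamma}.
\]
In particular $P(-\Phi)\ge c|x|^{-1-\gamma}$ near $0$.
\end{stmt}

\begin{pf}{Lemma 2.3}
Let $\ell=x_n+\eta|x|$, $\hat x=x/|x|$ and $\eta=1/(2L^2)$. Then $b(-D\ell)\ge1/(2L)$ and
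\[
D^2\Phi=(1-\gamma)\ell^{-\gamma}\big[\eta(I-\hat x\otimes\hat x)/|x|-\gamma D\ell\otimes D\ell/\ell\big].
\]
Since $\ell\ge\eta|x|$ and $|D\ell|\le2$, we may take $\gamma=\eta^2/(8L^2)$.
\end{pf}

The next lemma is used at both the microscopic and the macroscopic scale. It is essential that $\kappa$ can be close to $1$.

\begin{stmt}{Lemma 2.4.} Let $11/12\le\theta<1$, $\kappa=6\theta-5$ and $0\le L_1\le L$. On $Q_2$, let $F(x,p,X)$ satisfy (1.4), and (1.3) with $L_1|p-q|$ as its last term. Let $G(x,p)$ be $L$-oblique, with $|G(x,0)|\le L$ and $|G(x,p)-G(y,p)|\le L|x-y|^\theta(1+|p|)$. Let $u<\infty$ be upper semicontinuous, let $[v]_{\theta;Q_2}\le1$, and suppose that
\begin{align*}
F(x,Du,D^2u)&\le a+\delta(1+L_1|Du|+|D^2u|),&G(x,Du)&\le f(x)+\delta(1+|Du|),\\
F(x,Dv,D^2v)&\ge-\delta(1+L_1|Dv|+|D^2v|),&G(x,Dv)&\ge-\delta(1+|Dv|).
\end{align*}
If $\delta>0$ is small, there is $\tilde v\in C(Q_1)$ with $|\tilde v-v|\le C\delta^\kappa$ such that $w=u-\tilde v$ satisfies
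\[
-M^+_{2L}(D^2w)-2L_1|Dw|\le a+C\delta^\kappa,\qquad b_{2L}(Dw)\le f+C\delta^\kappa.
\]
The constants depend only on $n,L,\theta$. The same holds in a ball, without boundary conditions.

If $F=F(X)$, $G=G(p)$ and $\delta=a=f=0$, the conclusion holds for $w=u-v$ and any continuous $v$.
\end{stmt}

\begin{pf}{Lemma 2.4}
\step1 Define $H(x',p')$ by $G((x',0),(p',H))=0$. Then $G$ has the sign of $H-p_n$, and their ratio lies in $[1/L,L]$. The function $H$ is $L^2$-Lipschitz in $p'$, satisfies $|H|\le C(1+|p'|)$, and has the same kind of continuity in $x$ as $G$.

Put $\ell=x_n+\delta$ and $\Pi=\delta^{\theta-1}$. Let $\hat H(x,\zeta')$ be the mollification of $H$ in $(x',\zeta')$ at scale $\ell/4$. Then $|D_{\zeta'}\hat H|\le L^2$. For $|\zeta'|\le C\Pi$, with derivatives taken in all variables,
\[
|\hat H-H|\le C\ell^\theta\Pi,\qquad|D\hat H|\le C\Pi^2,\qquad|D^2\hat H|\le C\Pi^2/\ell.
\]
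With $\zeta=(x-y)/\delta$, $\tau=\delta\Pi^4$ and a large constant $A\ge L^4$, set
\[
\Psi(x,y)=\delta\Big[\tfrac12|\zeta'|^2+\tfrac A2\zeta_n^2+\zeta_n(\hat H(x,\zeta')+\tau)\Big],\qquad v^\sharp(x)=\min_{y\in Q_2}\{v(y)+\Psi(x,y)\}.
\]
We have $\Psi(x,x)=0$ and $\Psi\ge\delta(|\zeta|^2/4-C)$. Hence every minimizer has $|\zeta|\le C\Pi$, and $0\le v-v^\sharp\le C\delta\Pi^2$.

Suppose that $u-v^\sharp-\phi$ has a local maximum at $x$, and let $y$ be a minimizer for $x$. Then $u(x)-v(y)-\Psi(x,y)-\phi(x)$ has a local maximum at $(x,y)$. There,
\[
q:=-D_y\Psi=(\zeta'+\zeta_nD_{\zeta'}\hat H,\ A\zeta_n+\hat H+\tau),\qquad|q|\le C\Pi,\qquad D_x\Psi=q+O(\delta\Pi^3).
\]

\step2 If $x_n=0$ or $y_n=0$, then $\ell\le C\delta\Pi$. So for $\xi=x'$ and for $\xi=y'$,
\[
|q_n-H(\xi,q')-A\zeta_n-\tau|\le L^4|\zeta_n|+C\delta\Pi^3.
\]
If $y_n=0$, then $\zeta_n\ge0$, and $G(y,q)\le-\tau/(2L)<-\delta(1+|q|)$. This contradicts the boundary inequality for $v$. Thus $y_n>0$.

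If $x_n=0$, then $\zeta_n\le0$ and $G(x,q)\ge-2L\tau$. The boundary inequality for $u$ gives $b_L(D\phi)-\delta|D\phi|\le f+C\tau$. Hence $b_{2L}(D\phi)\le f+C\tau$.

\step3 Let $x_n>0$. The Hessian of $\Psi$ in the direction $(h,k)$ is at most $\Lambda(|h-k|^2+\delta^2|h|^2)$, with $\Lambda=C\Pi^3/(\ell\delta)$. We bound $\Psi$ near $(x,y)$ by the corresponding quadratic polynomial and apply Lemma C. This gives the jets $(D_x\Psi+D\phi,\ X+D^2\phi+\Lambda\delta^2I)$ for $u$ and $(q,Y)$ for $v$. Subtracting the two inequalities and using (2.1) with $|x-y|\le C\delta\Pi$, we get
\[
-M^+_{2L}(D^2\phi)-2L_1|D\phi|\le a+C\delta\Pi^5/\ell.
\]
Now take $\tilde v=v^\sharp-C_1\delta\Pi^5\,\ell\log\ell$ with $C_1$ large. Since $(\ell\log\ell)''=1/\ell$, the new term absorbs $C\delta\Pi^5/\ell$. The errors it creates are at most $C\delta\Pi^5|\log\delta|\le C\delta\Pi^6=C\delta^\kappa$.

In a ball, use $\Psi=|x-y|^2/(2\delta)$. For the last assertion, mollify $H$ at a fixed scale $\tau/(2L^2)$. Step 2 then needs no bound on $\zeta$, and Step 3 needs only $X\le Y$. Let the parameter $\delta$ in $\Psi$ tend to $0$, and then let $\tau\to0$.
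\end{pf}

\begin{stmt}{Lemma 2.5.} For $11/12\le\theta<1$ there are $\delta_0,C>0$ with the following property. Let $F(X)$ satisfy (1.3), let $G(p)$ be $L$-oblique, and let $F(0)=G(0)=0$. If $v\in C(Q_1)$ satisfies
\[
|F(D^2v)|\le\delta_0|D^2v|+L|Dv|+a,\qquad|G(Dv)|\le\delta_0|Dv|+a,
\]
then $[v]_{\theta;Q_{1/2}}\le C(\osc v+a)$. The same holds in a ball.
\end{stmt}

\begin{pf}{Lemma 2.5}
Normalize so that $\osc v+a\le1$, and put $d(x)=1-|x|$. If the lemma fails, there are solutions $v_j$ with $\delta_0=1/j$, and numbers $\sigma_j>0$, such that
\[
N_j=\sup\Big\{(d(x)/\rho)^\theta\osc_{Q_1\cap B_\rho(x)}v_j:\ x\in Q_1,\ \sigma_j\le\rho\le d(x)\Big\}\to\infty.
\]
Choose $(x_j,\rho_j)$ attaining half the supremum, and let $o_j$ be the oscillation on that ball. Then $\rho_j/d(x_j)\to0$ and $\rho_j/o_j\to0$.

By Lemma 2.1, the functions $(v_j(x_j+\rho_j\cdot)-v_j(x_j))/o_j$ converge along a subsequence to a nonconstant $V$, defined on $\R^n$ or on a half space. It satisfies $\osc_{B_R(y)}V\le4R^\theta$ for all $y$ and all $R\ge1$. The rescaled operators also subconverge, so $V$ solves a problem $F^*(D^2V)=0$, $G^*(DV)=0$ of the same type.

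Let $h$ be parallel to the boundary, if there is one. Then $V(\cdot+h)-V$ is bounded. By the last assertion of Lemma 2.4 it satisfies the scale invariant extremal inequalities, so it is constant by Lemma 2.1. This constant is additive in $h$ and sublinear, hence zero. Thus $V$ depends on $x_n$ only. It is then affine and sublinear, hence constant, a contradiction.
\end{pf}

\section{The long time averaged reflection force in half spaces of any direction}

Put $F_0(x,y,X)=F_\infty(x,y,0,X)$. For $x\in\p\Omega$, $r,s\in\R$, $p\in\R^n$ and $0<\lambda\le1$, we consider, following \cite{A},
\begin{equation}
F_0(x,y,D^2v)=0\ \text{ in }D=D_{x,s},\qquad\lambda v+G(x,y,r,p+Dv)=0\ \text{ on }\p D.\tag{3.1}
\end{equation}
Dividing $v$ by $k=1+|r|+|p|$ replaces $G$ by $B(y,\xi)=k^{-1}G(x,y,r,p+k\xi)$. This operator is oblique, satisfies $|B(y,0)|\le C$, and is Lipschitz in $(x,y)$ with constant $C(1+|\xi|)$. The next two lemmas use this normalization. Their constants may depend on $\theta$, but $\alpha$ does not.

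\begin{stmt}{Lemma 3.1.} Problem (3.1) has a solution $v=v_\lambda$ such that, on balls with any center,
\[
|v|\le C/\lambda,\qquad\osc_{\overline D\cap B_\sigma}v\le C\lambda^{\alpha-1}\sigma^\alpha\quad(\sigma\ge1),\qquad[v]_{\theta;\overline D\cap B_1}\le C\lambda^{\alpha-1}.
\]
\end{stmt}

\begin{pf}{Lemma 3.1}
Take bounded $C^3$ open sets that agree with $D$ in $B_j$, and cutoffs $\chi_j$ supported in $B_j$ and equal to $1$ on $B_{j/2}$. By Lemma B, solve $v/j+F_0=0$ with the boundary condition $\lambda v+\chi_jB+(1-\chi_j)\p_Nv=0$. Evaluation at the extrema gives $|v|\le C/\lambda$. Lemma 2.1(i) lets us pass to the limit $j\to\infty$. The second estimate is Lemma 2.1(iii) with $\rho=1/\lambda$. The third follows from the second and Lemma 2.5, applied in small balls.
\end{pf}

\begin{stmt}{Lemma 3.2.} Let $y_*\in\p D$, $\sigma=\lambda^{\alpha-1}\delta^\kappa$ and $R=(\lambda\sigma)^{-3}$. Let $U\le C_0/\lambda$ be upper semicontinuous on $\overline D\cap\overline B_R(y_*)$, and suppose that
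\begin{align*}
F_0(x,y,D^2U)&\le\delta(|DU|+|D^2U|)&&\text{in }D,\\
F_0(x,y,D^2U)&\le\delta R^{-4}|D^2U|&&\text{in }\{t>1\},\\
\lambda U+B(y,DU)&\le\delta(1+|DU|)&&\text{on }\p D.
\end{align*}
If $\delta$ is small, then $\lambda(U-v)(y_*)\le C\sigma$.
\end{stmt}

\begin{pf}{Lemma 3.2}
Choose coordinates with $y_*=0$ and $\nu=-e_n$, so that $|t-y_n|\le2L$. Put
\[
\phi(y)=(y_n+2L+1)^{1/2}+c(1+|y|^2)^{1/4}+\zeta(y_n).
\]
Here $\zeta\ge0$ is smooth, bounded, nondecreasing and concave, and $-\zeta''\ge C_1(1+\zeta')$ on $[-2L,10L]$. The constant $C_1$ is chosen below. For small $c$ we have $-M^+_{2L}(D^2\phi)\ge c'(1+|y|)^{-3/2}$.

We may assume $(U-v)(0)>0$. Since $\sigma R^{1/2}\gg1/\lambda$, the maximum of $U-v-\sigma\phi$ is attained at some $y_0\in B_{R/2}$. We apply Lemma 2.4 near $y_0$, after dividing $U$ and $v$ by $C\lambda^{\alpha-1}$.

Suppose first that $B_2(y_0)\subset\{t>1\}$. We use the interior version, with $L_1=0$ and $\delta R^{-4}$ in place of $\delta$. Since $\kappa\ge1/2$, all errors are at most $C\sigma R^{-2}$. The function $U-\tilde v-\sigma\phi-C\sigma R^{-2}|y-y_0|^2$ has an interior maximum in $B_1(y_0)$. This gives $c'R^{-3/2}\le CR^{-2}$, which is false.

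So $y_0$ lies in the strip $y_n\le4L+4$. We apply Lemma 2.4 in a ball of fixed radius about $y_0$, flattening the boundary if necessary. The boundary operator is $B(y,\xi)+\lambda v(y)$. We obtain
\[
|\tilde v-v|\le C\sigma,\qquad U-\tilde v\in\uS\big(C\sigma,\,-\lambda(U-v)+C\sigma\big),
\]
with constants independent of $C_1$. The function $U-\tilde v-\sigma\phi-C\sigma|y-y_0|^2$ has a local maximum at some $y_1$ in this ball. If $C_1$ is large, the interior inequality fails at $y_1$. Hence $y_1\in\p D$ and $\lambda(U-v)(y_1)\le C\sigma$. Finally $(U-v)(0)\le(U-v)(y_1)+C\sigma$.
\end{pf}

Letting $\delta\to0$ gives a comparison principle. If $U$ is upper semicontinuous and bounded above on $\overline D$, and $a\in\R$, then
\begin{equation}
F_0(x,y,D^2U)\le0,\quad\lambda U+G(x,y,r,p+DU)\le a\quad\Longrightarrow\quad\lambda(U-v_\lambda)\le a\ \text{ on }\p D.\tag{3.2}
\end{equation}
Lemma 3.2 and (3.2) have symmetric versions for supersolutions. In particular, the boundary values of $v_\lambda$ are uniquely determined. Let $h_\lambda^-(x,r,p)$ and $h_\lambda^+(x,r,p)$ be the infimum and the supremum of $-\lambda v_\lambda(y)$ over $s\in\R$ and $y\in\p D_{x,s}$.

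\begin{stmt}{Proposition 3.3.} The limits $\uG=\lim_{\lambda\downarrow0}h^-_\lambda$ and $\oG=\lim_{\lambda\downarrow0}h^+_\lambda$ exist, and
\[
\inf_yG\le h_\lambda^-\le\uG\le\oG\le h_\lambda^+\le\sup_yG.
\]
Each $H\in\{\uG,\oG\}$ is $C$-oblique with respect to $\nu(x)$. For $\tau\ge0$ and $0\le\sigma\le1$,
\[
\tau/L\le H(x,r+\tau,p)-H(x,r,p)\le L\tau,\qquad|H(x,r,\sigma p)-\sigma H(x,r,p)|\le C(1+|r|).
\]
\end{stmt}

\begin{pf}{Proposition 3.3}
Apply (3.2) with the parameter $\lambda'$ to $U=v_\lambda-\sup v_\lambda$ and $a=h^+_\lambda$. This gives $h^+_{\lambda'}\le h^+_\lambda+O(\lambda'/\lambda)$. So $h^+_\lambda$ converges to its infimum, and likewise $h^-_\lambda$ converges to its supremum.

The outer bounds follow by comparison with constants. The dependence on $r$ and the Lipschitz bound in $p$ follow by comparing the solutions for different $(r,p)$. The last inequality follows by comparison with $\sigma v_\lambda$, using (1.7).

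It remains to prove obliqueness. Let $T=2L+3$ and $\ell=s-\nu\cdot y-L-1$, so that $t-2L-1\le\ell\le t-1$. Put $\Theta=\max(e^{K(t-T)},\ell)$ where $t\le T$, and $\Theta=\ell$ elsewhere. Then $\Theta=e^{K(t-T)}$ near $\p D$, $\Theta=\ell$ near $\{t=T\}$, and $\Theta+\nu\cdot y$ is bounded.

Let $v'$ solve (3.1) for $p+\tau\nu$. By (2.2), the function $U=v'+\tau(\Theta+\nu\cdot y)$ satisfies the hypotheses of (3.2) with $a=-c\tau+O(\lambda)$. Hence $H(x,r,p+\tau\nu)\ge H(x,r,p)+c\tau$.
\end{pf}

Call a unit vector $\nu$ \emph{$q$-good} if for every $s\in\R$ there is $z\in\mathcal Z$ with
\[
|z|\le10n(q+|s|),\qquad|z\cdot\nu-s|\le2/q.
\]
Let $\cR_q$ be the set of $x\in\p\Omega$ such that $\nu(x)$ is not $q'$-good for any $q'\ge q$.

\begin{stmt}{Lemma 3.4.} The set $\cR_q$ is a compact subset of $\cR$.
\end{stmt}

\begin{pf}{Lemma 3.4}
Let $\nu_j$ be a component of largest modulus. Suppose that $|\nu_i/\nu_j-a/q'|\le1/q'^2$, with $a$ and $q'$ coprime. The numbers $l\nu_i/\nu_j$, $0\le l<q'$, are then $2/q'$-dense modulo $1$. So $\nu$ is $q'$-good, with $z\in\Z e_i+\Z e_j$. By Dirichlet's theorem, at a point of $\cR_q$ all ratios $\nu_i/\nu_j$ are therefore rational with denominators less than $q$. This leaves finitely many directions.

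If $\nu_i\ne0$ for some $i>m$, then $\nu$ is $q'$-good for all large $q'$, with $z\in\Z e_j+\R e_i$. So the remaining directions are resonant.
\end{pf}

\begin{stmt}{Theorem 3.5.} There is $\beta>0$ with the following property. If $q$ is large, $\nu(x_0)$ is $q$-good, $x\in\p\Omega$ and $|x-x_0|\le q^{-32}$, then
\[
|H(x,r,p)-\uG(x_0,r,p)|\le Cq^{-\beta}(1+|r|+|p|),\qquad H\in\{\uG,\oG\}.
\]
In particular, for $x\notin\cR$ we have $\uG=\oG$, and $\lambda v_\lambda\to d:=-\oG(x,r,p)$ uniformly on $\p D_{x,s}$ and in $s$.
\end{stmt}

\begin{pf}{Theorem 3.5}
We normalize as above, and choose
\[
\kappa=1-\alpha/4,\qquad\lambda=q^{-1-\alpha/2},\qquad\delta=C_1/q,
\]
with $C_1$ large. In Lemma 3.2 we then have $\sigma\le Cq^{-\alpha/4}$, $R\le q^{15/2}$ and $\delta R^{-4}\ge q^{-31}$.

Let $v$ solve (3.1) for $(x_0,0)$, and fix $y_0\in\p D_{x_0,0}$ with $|y_0|\le C$. Let $v'$ solve (3.1) for $(x,s')$, and let $y'\in\p D_{x,s'}$. By periodicity we may assume $|y'|+|s'|\le C$. Choose $z\in\mathcal Z$ with $|z|\le Cq$ and $|z\cdot\nu(x_0)-s'|\le2/q$. Then $v(\cdot-z)$ solves (3.1) for $(x_0,z\cdot\nu(x_0))$.

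The defining functions $t$ and $t'$ of the domains of $v(\cdot-z)$ and $v'$ satisfy $\|t-t'\|_{C^2(B_{2R})}\le C/q$. By the implicit function theorem, the equation $t'(y-a(y)Dt(y))=t(y)$ defines a function $a$ with $\|a\|_{C^2}\le C/q$. Let
\[
\Xi(y)=y-\chi(t(y))a(y)Dt(y),
\]
where $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. The map $\Xi$ sends the first domain onto the second, locally. It is $C/q$-close to the identity in $C^2$, and equals the identity on $\{t>1\}$.

By (1.4) and (1.5), $U=v'\circ\Xi$ satisfies the hypotheses of Lemma 3.2 and of its symmetric version. With $y_*=\Xi^{-1}(y')$, that lemma and Lemma 3.1 give
\[
|\lambda v'(y')-\lambda v(y_0)|\le C\sigma+\lambda|v(y_*-z)-v(y_0)|\le Cq^{-\alpha/4}+C(\lambda q)^\alpha\le Cq^{-\alpha^2/4}.
\]
So $h_\lambda^\pm(x)$ and $h_\lambda^\pm(x_0)$ all lie within $Cq^{-\alpha^2/4}$ of one number. We conclude by Proposition 3.3 and Lemma 3.4.
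\end{pf}

\section{Passage to the limit}

By Evans \cite{E}, there is a unique number $\oF(x,p,X)$ for which $F(x,y,p,X+D^2\chi)=\oF(x,p,X)$ has a periodic solution $\chi$. Moreover, locally uniform limits of solutions of (1.1) solve $\oF=0$. By comparison, $\oF$ inherits (1.3) and (1.7).

\begin{stmt}{Lemma 4.1.} The operator $\oF$ satisfies (1.4), with a larger constant.
\end{stmt}

\begin{pf}{Lemma 4.1}
Let $\chi,\chi'$ be correctors for $x,x'$, and put $k=1+|p|+|X|$. They are $Ck$-Lipschitz, by Lemma A and the interior gradient estimate \cite[Theorem 8.3]{CC}. At a maximum of $\chi(y)-\chi'(y')-\frac\Lambda2|y-y'|^2$ we therefore have $|y-y'|\le Ck/\Lambda$. With $l=|x-x'|+|y-y'|$, the argument for (2.1) gives
\[
\oF(x',p,X)-\oF(x,p,X)\le C\Lambda l^2+Ckl.
\]
Take $\Lambda=k/|x-x'|$.
\end{pf}

\begin{stmt}{Proposition 4.2.} Every sequence of solutions $u_\e$, $\e\to0$, has a subsequence converging uniformly to a continuous solution of (1.8). In the basic case, $u_\e$ exists for small $\e$.
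\end{stmt}

\begin{pf}{Proposition 4.2}
\step1 Let $\phi=-Ce^{Ax_1}$, with $A$ and $C$ so large that $P(\phi)>L$. The maximum of $u_\e-\phi$ is attained on $\p\Omega_\e$, where (1.6) bounds $u_\e$ from above. With the symmetric argument, $|u_\e|\le C$. Hence $u_\e\in S(C)$, and Lemma 2.1 gives
\[
|u_\e(x)-u_\e(x')|\le C(|x-x'|+\e)^\alpha.
\]
This gives compactness. The same bounds, with Lemma 2.1(i), let us send $\eta\to0$ in Lemma B. This gives existence.

\step2 Let $u$ be a limit, and let $u-\phi$ have a strict local maximum at $x_0\in\p\Omega$. We may replace $\phi$ by $\phi-\eta\omega-K\omega^2$ and let $\eta\to0$ at the end. So we may assume $P(\phi)>L$ near $x_0$. Then $u_\e-\phi$ attains its maximum over a fixed neighborhood of $x_0$ at points $x_\e\in\p\Omega_\e$, and $x_\e\to x_0$.

Write $x_\e/\e=z_\e+y_\e$ with $z_\e\in\Z^n$ and, along a subsequence, $y_\e\to y_0$. Put
\[
U_\e(y)=\e^{-1}\big[(u_\e-\phi)(\e z_\e+\e y)-(u_\e-\phi)(x_\e)\big]\le0.
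\]
The domains of $U_\e$ converge locally in $C^1$ to a cell domain $D_{x_0,s}$ with $y_0$ on its boundary. The upper half-relaxed limit $U$ satisfies $U\le0$, $U(y_0)=0$, and
\[
F_0(x_0,y,D^2U)\le0,\qquad G(x_0,y,u(x_0),D\phi(x_0)+DU)\le0.
\]
By (3.2), $v_\lambda(y_0)\ge0$ for every $\lambda$. So $\uG(x_0,u(x_0),D\phi(x_0))\le0$. The inequality for $\oG$ is symmetric.
\end{pf}

\section{Uniqueness for the effective problem}

We first show that bounded Neumann data on a thin set have no effect.

\begin{stmt}{Lemma 5.1.} Let $E\subset\p\Omega$ be compact and thin. For all $L\ge1$ and $\eta>0$ there is $\chi\in C^2(\overline\Omega)$ with
\[
0\le\chi\le\eta,\qquad P(\chi)\ge0\ \text{ in }\Omega,\qquad b(D\chi)\ge{\bf 1}_E-\eta\ \text{ on }\p\Omega.
\]
\end{stmt}

\begin{pf}{Lemma 5.1}
\step1 For $f\in C(\p\Omega)$ put
\[
N(f)=\inf\{\max\chi^+:\ \chi\in C^2(\overline\Omega),\ P(\chi)\ge0,\ b(D\chi)+\chi\ge f\}.
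\]
This functional is sublinear, and $0\le N(f)\le\max f^+$. Every competitor is superharmonic. Evaluation at its minimum shows that $\chi\ge0$ when $f\ge0$. So it suffices to prove $N(f_j)\to0$ for continuous functions $f_j\downarrow{\bf 1}_E$.

By the Hahn--Banach theorem there are linear functionals $\mu_j\le N$ with $\mu_j(f_j)=N(f_j)$. They are nonnegative measures of mass at most $1$. A weak limit $\mu$ satisfies $\mu\le N$ and $\mu(E)\ge\lim N(f_j)$. We will show that $\mu(B_{2\rho})\le C\mu(B_\rho)$ for all small balls centered on $\p\Omega$. Then the sum of $\mu$ and the surface measure is doubling, so $\mu(E)=0$.

\step2 In a chart centered at the given point, let
\[
\ell(x)=\big(\sigma^2|x'|^2+(x_n+\sigma^2)^2\big)^{1/2}-x_n/2.
\]
On $\{x_n\ge0\}$ this function is smooth, positive and proper, and has no critical point. If $x_n=0$ and $|x'|\ge1$, then $\p_n\ell\le\sigma-\frac12$ and $|D'\ell|\le\sigma$. So $b(D\ell)\ge c$ there, for a small fixed $\sigma$. Fix $\ell_1>\max_{Q_2}\ell$, and put
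\[
\chi(x)=-\rho\,\big(\ell_1-\ell(x/\rho)\big)_+^k.
\]
For a large fixed $k$ and all small $\rho$, we have $P(\chi)\ge0$. The function $f=b(D\chi)+\chi$ is at least $-C$ for $|x'|\le\rho$, at least $c$ for $\rho\le|x'|\le2\rho$, and nonnegative elsewhere. Since $\chi\le0$, we have $\int f\,d\mu\le N(f)=0$. This is the doubling inequality for balls in the chart, and iteration gives it for Euclidean balls.
\end{pf}

\begin{stmt}{Theorem 5.2.} Under (a) or (b), problem (1.8) has at most one continuous solution.
\end{stmt}

\begin{pf}{Theorem 5.2}
Let $u,v$ be solutions. Throughout, $P$ and $b$ refer to $\Omega$ and to one constant $L'$. It is chosen large enough for the conclusions of Lemma 2.4 after a change of chart. Barriers are built in charts, with a still larger constant. Let $\gamma$ be the corresponding exponent in Lemma 2.3, and put $\theta=1-\min(\gamma/2,\beta/140,1/12)$.

For a large constant $C_0$, we consider the following assertions about differences $z=U-V$:
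\begin{equation}
\begin{aligned}
&u-v\in\uS(0,-\tau/L)\ \text{ on }\{u-v>\tau\}&&(\tau>0),\\
&\pm(\sigma_1u-\sigma_2v)\in\uS(C_0,C_0)&&(0\le\sigma_1,\sigma_2\le1).
\end{aligned}\tag{5.1}
\end{equation}
We write each of them as $z\in\uS(a,f)$. The interior inequalities follow from Lemmas 2.5, 4.1 and 2.4 by letting $\delta\to0$. For the second line we use that $|\oF|\le2L$ on $\sigma_1u$ and $\sigma_2v$, by (1.7).

The first line of (5.1) implies the theorem. Indeed, let $\max(u-v)=2\tau>0$, and let $\phi$ be smooth with $P(\phi)>0$. For small $\eta>0$, the maximum of $u-v-\eta\phi$ is attained on $\p\Omega\cap\{u-v>\tau\}$. There $\eta\,b(D\phi)\le-\tau/L$, which is false for small $\eta$.

\step1 \emph{Regularity.} By Theorem 3.5 and Lemma 2.5, there is $q_0$ such that $u$ and $v$ are $C^\theta$ near each point of $\p\Omega\setminus\cR_{q_0}$. In case (a), let $O=\p\Omega\setminus\cR_{q_0}$.

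In case (b), Proposition 3.3 shows that $\uG-G_\infty$ and $\oG-G_\infty$ are bounded for bounded $r$. So $G_\infty$ is oblique, and $u,v$ satisfy $|G_\infty(x,Du)|\le C$. By Lemma 2.5 they are $C^\theta$ on $\overline\Omega$. Lemma 2.4, with $\delta\to0$, then gives
\begin{equation}
b(D(u-v))\le C_1\quad\text{on all of }\p\Omega.\tag{5.2}
\end{equation}
In this case let $O=\p\Omega$, and consider only the first line of (5.1).

\step2 \emph{Contact occurs only at points of low order.} We begin the proof that (5.1) holds on $O$. Suppose it fails at $\bar x\in O$. After the usual modification of the test function, there are $\phi$, $c_0>0$ and a small half ball $Q$ centered at $\bar x$ with these properties: $z-\phi$ has a strict maximum over $Q$ at $\bar x$, and
\[
P(\phi)>a,\qquad b(D\phi)\ge f+3c_0\quad\text{on }Q.
\]
Call $\chi\in C^2(Q)$ \emph{admissible} if $P(\chi)\ge0$, $b(D\chi)\ge-c_0$, and $\sup|\chi|$ is so small that $z-\phi-\chi$ attains its maximum only in $\frac12Q$. Such a maximum point $x_0$ lies on $\p\Omega$. We claim that
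\begin{equation}
x_0\in\cR_{q_1}\quad\text{for some $q_1$ independent of $\chi$.}\tag{5.3}
\end{equation}

Suppose that $\nu(x_0)$ is $q$-good with $q$ large, and let $\rho=q^{-35}$. Work in $Q_{2\rho}$, in a chart centered at $x_0$. By Theorem 3.5 and Proposition 3.3, $U$ and $V$ satisfy the boundary inequalities of Lemma 2.4 for a frozen operator, with $\delta=Cq^{-\beta}$. For the first line of (5.1), this operator is $\uG(x_0,v(x_0),\cdot)$. For the second it is $\uG(x_0,0,\cdot)+C_0/2$, and we add $C_0/2$ to $\oF$ as well.

We rescale $Q_{2\rho}$ to $Q_2$, divide the functions by $C\rho^\theta$, and apply Lemma 2.4 with $L_1=C\rho$. Scaling back gives a function $\tilde z$ on $Q_\rho$ with
\[
|\tilde z-z|\le\rho\vartheta,\qquad\tilde z\in\uS(a+\vartheta/\rho,\ f+\vartheta),\qquad\vartheta=C\rho^{\theta-1}\delta^\kappa\le Cq^{-\beta/4}.
\]
Let $W=(h-x_n)^2-4h^2|x'|^2$ on $\{|x'|\le\frac12,\ 0\le x_n\le h\}$. Then $W(0)=h^2$, and $W\le0$ on the top and on the side. For a small fixed $h$ we have $P(-W)\ge c$ and $b(-DW)\ge-1$.

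If $\vartheta$ is small compared with $c_0$, the function $\tilde z-\phi-\chi+c_0\rho W(x/\rho)$ attains its maximum away from the top and the side. At an interior maximum we get $c\,c_0\le\vartheta$. At a boundary maximum we get $c_0\le\vartheta$. Both are false for large $q$, independently of $\chi$. This proves (5.3).

\step3 \emph{The contact can be moved away from these points.} In case (b), take $\chi$ from Lemma 5.1 for $E=\cR_{q_1}$, and multiply it by $C_2=C_1+|f|+1$. For small $\eta$ it is admissible. At $x_0\in E$ we get $b(D\phi+D\chi)>C_1$, contrary to (5.2). This finishes case (b).

In case (a), list the points $a_1,a_2,\dots$ of $\cR_{q_1}\cap\frac12Q$, and let $\eta_i=2^{-i}\eta$ with $\eta$ small. Since $\theta>1-\gamma$, we can choose small $s_i>0$ with $\eta_is_i^{1-\gamma}\ge C_3s_i^\theta$, where $C_3$ is large. Finitely many of the balls $B_{s_i}(a_i)$ cover this compact set. Summing over those $i$, put
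\[
\chi(x)=-\sum\eta_i\Phi(x-a_i+se_n),\qquad s=\min s_i.
\]
By Lemma 2.3, $\chi$ is admissible. So $x_0\in B_{s_i}(a_i)$ for one of these $i$. Move from $x_0$ to $x_0+s_ie_n$. Every term of $-\chi$ increases, and the $i$-th term increases by at least $c\eta_is_i^{1-\gamma}$. Meanwhile $z-\phi$ decreases by at most $Cs_i^\theta$. This contradicts maximality. Thus (5.1) holds on $O$.

\step4 \emph{The remaining points in case (a).} Let $\Sigma$ be the set of boundary points that have no neighborhood in which all of (5.1) holds. It is a closed subset of $\cR_{q_0}$, hence countable. If it is not empty, it has an isolated point, which we take as the origin of a chart. Put
\[
z_t=t\,(v-v(0))-(1-t)(u-u(0)),\qquad I=\{t\in[0,1]:\ z_t(x)/|x|\to+\infty\text{ as }x\to0\}.
\]
For $0\le t\le1$ we have $z_t\in S(C_0)$ in a punctured neighborhood of $0$. We show that $I$ is empty.

There is a constant $A$ such that, for small $\rho$ and $0\le t\le1$,
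\begin{equation}
z_t>A\rho\ \text{ on }\{|x|=\rho\}\quad\Longrightarrow\quad t\in I.\tag{5.4}
\end{equation}
Indeed, by Lemma 2.3 with $A$ large, the maximum of $\frac12A\rho^\gamma\Phi-z_t$ over $Q_\rho$ is attained at $0$ or on the half sphere. It is therefore zero, and $z_t\ge c|x|^{1-\gamma}$.

By (5.4), the convex set $I$ is relatively open. Also $0\notin I$. Otherwise every affine function equal to $u(0)$ at $0$ would touch $u$ from above, contrary to $\uG(0,u,Du)\le0$. Likewise $1\notin I$. So if $I$ is not empty, then $I=(t_-,t_+)$.

Choose $t_1<t_2$ in $I$, close to the endpoints. For small $\rho$, the functions $z_{t_1}$ and $z_{t_2}$ are much larger than $\rho$ on $Q_{2\rho}\setminus Q_{\rho/2}$. By Lemma 2.2, there is $k\in(0,\frac12)$, independent of $t_1,t_2,\rho$, such that on $\{|x|=\rho\}$ either $z_{t_2}\ge2kz_{t_1}$ or $z_{t_1}\ge2kz_{t_2}$. In the first case,
\[
(1-k)z_{t^*}=z_{t_2}-kz_{t_1}\ge kz_{t_1}>A\rho,\qquad t^*=t_2+\frac{k}{1-k}(t_2-t_1).
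\]
Our choice of $t_1,t_2$ gives $t^*>t_+$. So $z_{t_+}$ is a convex combination of $z_{t_2}$ and $z_{t^*}$, and (5.4) gives $t_+\in I$. This is a contradiction. The second case gives $t_-\in I$ in the same way. Hence $I=\emptyset$, and the same holds with $u$ and $v$ exchanged.

Now suppose that one of the inequalities (5.1) fails at $0$. Take $\phi$ and $Q$ as in Step 2. The inequality holds in $Q\setminus\{0\}$, so for small $\eta>0$ the maximum of $z-\phi+\eta\Phi$ over $Q$ is attained at $0$. Thus $(z(0)-z(x))/|x|\to+\infty$. But $z(0)-z$ is a nonnegative multiple of some $z_t$, possibly with $u$ and $v$ exchanged. This contradicts $I=\emptyset$. So (5.1) holds near $0$, and $\Sigma$ is empty.
\end{pf}

\begin{pf}{Theorem 1.1}
Proposition 4.2 gives a solution of (1.8), and Theorem 5.2 shows that it is unique. By Proposition 4.2 again, the whole family $u_\e$ converges to it.
\end{pf}

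\noindent{\bf Remark 5.1.} The proof of (5.1) and the passage to the limit are local. So Theorem 1.1 extends to problems with Dirichlet data on part of the boundary, provided that the $u_\e$ are uniformly bounded and attain these data uniformly in $\e$. In case (b), we ask here that the oblique part be a union of components of a $C^3$ boundary. In the mixed problem, $G$ need only be nondecreasing in $r$. The first line of (5.1) then holds with right-hand side $0$, and the strong maximum principle and Hopf's lemma give uniqueness.

In \cite[Theorem 5.8]{A} we have $n=2$, $m=1$, and the oblique boundary is a graph over the $x_1$-axis, so it has no resonant point. For smooth data, the conditions $b_1^\alpha=0$ and $b_2^\alpha=a^\alpha_{11}f_0''$ imposed there can therefore be dropped.

\section{Necessity of the condition on the resonant set}

In this section $m=n$, $\psi=0$, and all domains are $C^\infty$. By Lions and Trudinger \cite{LT}, problem (1.9) has a solution in $C^{1,1}(\overline\Omega_\e)\cap C^2(\Omega_\e)$. We will take $0\le g\le1$, so that $0\le u_\e\le1$.

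\begin{stmt}{Lemma 6.1.} Let $\mu$ be a doubling measure on $\p\Omega$. There are $\Lambda$ and $C$ with the following property. Let $X:\p\Omega\to\p\Omega'$ be a diffeomorphism sufficiently $C^1$-close to the inclusion, and let $\mu'=X_*\mu$. If $u\in C^{1,1}(\overline{\Omega'})\cap C^2(\Omega')$ and $M_\Lambda^+(D^2u)\le0$, then
\[
\int_{\p\Omega'}\p_\nu u\,d\mu'\le C\max|u|.
\]
\end{stmt}

\begin{pf}{Lemma 6.1}
Consider the segments $x+s\xi$, $0\le s\le\rho_0$, where $x\in\p\Omega'$ and the unit vector $\xi$ makes an angle at most $\pi/4$ with the inner normal at $x$. If $\rho_0$ is small, then $x+s\xi$ lies in $\Omega'$ at distance at least $s/2$ from $\p\Omega'$. Fix a smooth $\zeta\ge0$ that equals $1$ near $\p\Omega$ and is supported within distance $\rho_0/4$ of $\p\Omega$. Along each segment,
\[
\int_0^{\rho_0}\zeta\,D_{\xi\xi}u\,ds=-\xi\cdot Du(x)+\int_0^{\rho_0}u\,D_{\xi\xi}\zeta\,ds.
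\]
Integrate in $\xi$, and then in $d\mu'(x)$. This gives
\[
c_n\int\p_\nu u\,d\mu'\le\int_{\Omega'}\zeta\tr(AD^2u)\,dz+C\max|u|,\qquad A(z)=\int_{S(z)}\frac{(z-x)\otimes(z-x)}{|z-x|^{n+1}}\,d\mu'(x),
\]
where $S(z)$ is the set of origins of the segments through $z$.

Let $z\in\operatorname{supp}\zeta$, and let $\bar x\in\p\Omega'$ be a nearest point, at distance $t$. Then
\[
\p\Omega'\cap B_{t/2}(\bar x)\subset S(z)\subset B_{3t}(\bar x).
\]
For each unit vector $e$, the set on the left contains a surface ball of radius $ct$ on which $|(z-x)\cdot e|\ge ct$. Since $\mu'$ is doubling, with a uniform constant, all eigenvalues of $A(z)$ are comparable to $t^{1-n}\mu'(B_t(\bar x))$. So for large $\Lambda$, the inequality $M^+_\Lambda(D^2u)\le0$ implies $\tr(AD^2u)\le0$.
\end{pf}

Fix $\mu$, a compact set $E$ with $\mu(E)>0$, and this $\Lambda$. Applied to (1.9) with $\Omega_\e=\Omega'$, the lemma gives $c_0>0$, independent of $g$, $\e$ and $X$, such that
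\begin{equation}
g(k\cdot x/\e)=1\ \text{ on }X(E)\quad\Longrightarrow\quad\max u_\e\ge c_0.\tag{6.1}
\end{equation}

\begin{stmt}{Lemma 6.2.} There are a smooth $1$-periodic $g$, with $0\le g\le1$ and $g(0)=1$, and a constant $\bar g<c_0$, with the following properties. For (1.9), in any domain,
\[
\uG=\oG=\nu\cdot p+r-\bar g\quad\text{whenever $\nu$ is not parallel to $k$.}
\]
The constant $\bar g$ solves (1.8).
\end{stmt}

\begin{pf}{Lemma 6.2}
Let $g$ vanish outside $[-\eta,\eta]+\Z$, where $\eta<1/10$. Suppose that $\nu$ is not parallel to $k$. We subtract a constant from $v_\lambda$, and apply a rigid motion and a dilation, which multiplies $\lambda$ by a constant. Problem (3.1) becomes
\[
-M^+_\Lambda(D^2v)=0\ \text{ in }\{y_n>0\},\qquad\lambda v-\p_nv=g(y_1)\ \text{ on }\{y_n=0\}.
\]
This problem is the same for all such $\nu$. By Theorem 3.5, used at one nonresonant point, $\lambda v$ tends to a constant $\bar g\in[0,1]$. When $\nu$ is parallel to $k$, we have $\uG=\nu\cdot p+r-1$ and $\oG=\nu\cdot p+r$. Hence the constant $\bar g$ solves (1.8).

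To bound $\bar g$, take $\Phi$ from Lemma 2.3 in two variables, with $L=\Lambda$. Let $\chi$ be a cutoff supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. Let $\zeta$ be smooth, bounded and concave on $[0,\infty)$, with $\zeta''=-1$ on $[0,1]$. For large $C_1$, and then large $C_2$, both independent of $\eta$, the bounded function
\[
W=-C_1\eta^\gamma\sum_{j\in\Z}(\chi\Phi)(y_1-j,\,y_n+\eta)+C_2\eta^\gamma\zeta(y_n)
\]
satisfies $-M_\Lambda^+(D^2W)\ge0$ and $-\p_nW\ge g(y_1)-C\eta^\gamma$. By (3.2), $\bar g\le C\eta^\gamma$. This is less than $c_0$ for small $\eta$.
\end{pf}

\begin{pf}{Theorem 1.2}
By Theorem 1.1, (i) implies (ii) and (iii). Suppose that $\cR$ is not thin. Then for some $k\in\Z^n\setminus\{0\}$ and some doubling $\mu$, the compact set $E=\{x\in\p\Omega:\nu(x)\parallel k\}$ has $\mu(E)>0$. Take $\Lambda$, $c_0$ and $g$ as above. We construct two admissible families of domains.

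\step1 By Example 1.1, there are rotated copies $\Omega^j\to\Omega$ with countable resonant sets. On each of them $u_\e\to\bar g$, by Theorem 1.1 and Lemma 6.2. Letting $j=j(\e)\to\infty$ slowly gives a family with $u_\e\to\bar g$.

\step2 The set $E$ is the critical set of $h(x)=k\cdot x$ on $\p\Omega$. By Sard's theorem, $h(E)$ is a compact null set. Fix $j$, and a smooth $\zeta:\p\Omega\to[0,1]$ that equals $1$ on $E$ and is supported where the tangential gradient of $h$ is less than $1/j$.

Cover $h(E)$ by finitely many disjoint intervals of small total length. For every small $\e$ there is then a smooth function $\chi$ that is constant on each interval, with values in $\e\Z$ there, and that satisfies $|\chi'|\le2$ and $|\chi(s)-s|\le1/(j(1+\max|D\zeta|))$. The map
\[
X(x)=x+\zeta(x)\big(\chi(h(x))-h(x)\big)\,k/|k|^2
\]
is $C/j$-close to the inclusion in $C^1(\p\Omega)$. Its image is thus a smooth, $C^1$-small normal graph over $\p\Omega$. Moreover $k\cdot X\in\e\Z$ on $E$. Letting $j=j(\e)\to\infty$ slowly gives a family with $\max u_\e\ge c_0$, by (6.1).

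By Proposition 4.2, this second family yields a solution of (1.8) whose maximum is at least $c_0>\bar g$. So (ii) fails. Alternating between the two families shows that (iii) fails.
\end{pf}

\begin{pf}{Theorem 1.3}
Let $\Omega_0=\{\omega_0<0\}\subset\{x_n>0\}$ be a smooth bounded convex domain with a flat face in $\{x_n=0\}$. By a theorem of Wu \cite{Wu}, $\p\Omega_0$ has a doubling measure carried by a set of arbitrarily small Hausdorff dimension. So the flat face contains a compact set $E$ of positive measure and of dimension as small as we wish.

Let $f\ge0$ be smooth, small in $C^1$, and zero exactly on $E$. Whitney's approximation theorem \cite{W} gives a smooth $\omega_1$, real analytic outside $E$, such that $\omega_1-\omega_0-f$ is small in $C^1$, vanishes to infinite order on $E$, and is at most $f/2$ in modulus. Put $\Omega=\{\omega_1<0\}$. Then $\p\Omega\cap\{x_n=0\}=E$, and $\nu=-e_n$ on $E$. The normal projection from $\p\Omega_0$ to $\p\Omega$ fixes $E$. So $E$ has positive measure for a doubling measure on $\p\Omega$.

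On each component of $\p\Omega\setminus E$, the map $\nu$ is analytic. It is not constant there. Otherwise the component, which has a limit point in $E$, would lie in $\{x_n=0\}$. Hence $\cR\setminus E$ has zero surface measure, and it is countable if $n=2$.

Take $k=e_n$ and $g$ from Lemma 6.2. Then $g(x_n/\e)=1$ on $E$ for every $\e$, and (6.1) gives $\max u_\e\ge c_0>\bar g$.
\end{pf}

\end{document}
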